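# Polynomial-Time Equivalence Checking of Dynamic Quantum Circuits with Controlled Phase Gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic quantum circuits interleave gates with measurements and classical feed-forward, and the general methods for checking their equivalence take exponential time in the worst case. A polynomial-time method is known when the non-Clifford gates are single-qubit rotations by independent symbolic angles. This leaves out the controlled phase gates from which the quantum Fourier transform is built. In this paper, we show that q-equivalence is decidable in deterministic polynomial time for circuits made of Clifford gates, measurements, parity feed-forward and arbitrarily many controlled phase gates with independent symbolic angles. Width, depth and entanglement are unrestricted, and the two circuits may apply their gates in different orders. A randomised version takes time $\tilde O(n^5)$ on circuits of size $n$. The problem remains polynomial with controlled black-box gates, and with any fixed number of $T$ gates or gates with repeated angles. It becomes coNP-hard if phase gates may have two controls or if every angle may be used twice.

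**Index Terms:** Dynamic quantum circuits, equivalence checking, parametrised circuits, stabilizer formalism

## I. Introduction

Quantum processors can now measure a qubit in the middle of a computation and act on the result [2]. Compilers use this ability to teleport gates, to distribute circuits over several devices and to reduce depth. The compiled circuit may have exponentially many measurement branches, and every one of them must implement the intended operation.

Hong, Feng, Li and Ying [1] formalised dynamic quantum circuits (dQCs) and singled out two verification problems. The first, m-equivalence, compares distributions of outcomes. The second, q-equivalence, asks that two circuits produce the same quantum output whatever the outcomes are. They solve both with tensor decision diagrams, which can be exponentially large: for the $k$-qubit quantum Fourier transform (QFT), their experiments give $2^{k+1}-1$ nodes. Later methods defer measurements and use checkers for unitary circuits [3], [4]. These have no polynomial guarantee either.

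Such guarantees are known for restricted gate sets. Stabilizer circuits with measurements can be compared efficiently [5]. For non-Clifford gates, the successful approach has been to treat angles as symbols, as a compiler usually does. The resulting problem is decidable in considerable generality [6]. Efficient methods cover Clifford circuits with single-qubit phase gates whose parameters occur once [7], and Clifford circuits with arbitrary shared single-qubit unitaries [8]. The closest result to ours is due to Kliuchnikov, Paetznick and da Silva [9]. They compare stabilizer circuits with measurements and symbolic single-qubit rotations in polynomial time, given a bijection between the rotations and a map between the outcomes.

Controlled phase gates fall outside these efficient methods. Such a gate decomposes into three rotations that share one angle, and treating the three as independent loses true identities. For example, a controlled $Z$-phase commutes with an anti-controlled $X$-phase, although their constituent rotations do not all commute. This identity is noted in [7] as lying beyond that theory. The underlying difficulty is that the dependence on the angles is no longer described by a single stabilizer state.

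This paper gives a complete polynomial-time algorithm that admits these gates. To our knowledge it is the first. Our contributions are the following.

1. We decide q-equivalence in deterministic polynomial time for dQCs with any number of controlled phase gates with independent angles. No map between outcomes is needed, and ancillas may be discarded in states that depend on the angles.
2. We extend the algorithm to controlled black-box gates, and to arbitrary circuits at a cost that is polynomial for any fixed number of $T$ gates and gates with repeated angles.
3. We prove that a second control or a second use of each angle makes q-equivalence coNP-hard. We also prove that m-equivalence is coNP-hard within our class, so comparing circuits outcome by outcome cannot give our result.

Several ingredients are borrowed. Reducing symbolic angles to Clifford values appears in [7]–[9]. Keeping a basis of reachable configurations is the method of [10], [11], used for polynomial invariants in [12]. Evaluating a read-once program at a random point is due to [13], and different variable orders are reconciled in a related way in [14]. The new steps are a low-degree test for moving a controlled gate (Lemma 3) and a reduction of q-equivalence to linearly many such tests (Lemmas 4 and 5).

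Sec. II fixes notation and Sec. III states the problem and the main theorem. Sec. IV gives the algorithms, Sec. V presents consequences and hardness results, and Sec. VI concludes.

## II. Backgrounds

### A. Gates and Polynomials

We use the notation of [15]. Clifford circuits are built from $H$, $S$ and CNOT. With $z=e^{i\theta}$, the phase gate and the controlled phase gate are

$$R(\theta)=\mathrm{diag}(1,z),\qquad CR(\theta)=\mathrm{diag}(1,1,1,z).$$

We call both *phase gates*. Each has the form $I+(z-1)\Pi$, where $\Pi$ is the *elementary projector* $|1\rangle\langle1|$ or $|11\rangle\langle11|$. At $z=1$ they are the identity, and at $z=-1$ they are the Clifford gates $Z$ and $CZ$. We write $T=R(\pi/4)$.

The variables $z_j=e^{i\theta_j}$ range over the unit circle, so $z=(z_1,\dots,z_m)$ ranges over a torus. We write $\mathbf 1$ for the all-ones point and use two standard facts.

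- A polynomial of degree at most $d$ in a variable is zero if it vanishes identically at $d+1$ values of that variable.
- Laurent polynomials are determined by their values on the torus, where they are closed under complex conjugation. They have no zero divisors, and their units are the nonzero multiples of monomials.

### B. Pauli Operators as Bit Vectors

Every Pauli operator on $N$ qubits can be written uniquely as

$$P=i^{a+2b}X^{x}Z^{w},\qquad x,w\in\mathbb F_2^N,\quad a,b\in\{0,1\}.$$

Note that $P|0^N\rangle=i^{a+2b}|x\rangle$. Give the coordinate $b$ weight 2 and all other coordinates weight 1. For tuples of $r$ Pauli operators, let $\mathcal P_D$ be the space of $\mathbb F_2$-valued functions given by polynomials of weighted degree at most $D$ in the coordinates. Its dimension is $O(N^D)$ for fixed $r$ and $D$, and $(rN+1)^{O(D)}$ in general.

**Lemma 1.** *Let $\gamma$ conjugate some of the entries of a tuple by a Clifford unitary. If $p\in\mathcal P_D$, then $p\circ\gamma\in\mathcal P_D$.*

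*Proof.* The generators act by the following simultaneous substitutions.

- $H$ on qubit $q$: $x_q\leftrightarrow w_q$ and $b\mapsto b+x_qw_q$.
- $S$ on qubit $q$: $w_q\mapsto w_q+x_q$, $a\mapsto a+x_q$ and $b\mapsto b+ax_q$.
- CNOT from $q$ to $q'$: $x_{q'}\mapsto x_{q'}+x_q$ and $w_q\mapsto w_q+w_{q'}$.

None of them raises the weighted degree. ∎

## III. Parametrised Dynamic Quantum Circuits

### A. Syntax

**Definition 1 (Parametrised dQCs).** A parametrised dQC acts on input qubits and on ancillas initialised to $|0\rangle$. It is a sequence of operations of four kinds:

1. a gate $H$, $S$, CNOT or $T$;
2. a computational-basis measurement, stored in a fresh bit;
3. a gate $X$ or $Z$, applied if a given parity of stored bits, possibly negated, equals 1;
4. a gate $R(\theta_j)$ or $CR(\theta_j)$, or a gate $R(\theta_j)$ applied if such a parity equals 1.

Designated qubits form the output, and everything else is discarded.

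For a pair of circuits $C,C'$, a parameter is *repeated* if it occurs in two gates of the same circuit. A gate is *irregular* if it is a $T$ gate or carries a repeated parameter. Let $t$ be the number of irregular gates in the pair, and call the pair *regular* if $t=0$. The size $n$ counts the qubits, the operations and the lengths of the parities.

Nonlinear classical control and other conditional gates can be expressed with Toffoli gates, at a constant number of $T$ gates each. Definition 1 therefore covers the dQCs of [1] over these gates, with control functions given as Boolean circuits.

**Example 1.** To apply $CR(\theta)$ to qubits $c,q$ remotely [16], copy $c$ to an ancilla with a CNOT and apply $CR(\theta)$ to the ancilla and $q$. Then apply $H$ to the ancilla, measure it, and apply $Z$ to $c$ if the result is 1. Both branches implement $CR(\theta)/\sqrt2$. Now take the $k$-qubit QFT with a separate parameter for each controlled phase gate, and replace every such gate by this gadget. The result has $2^{k(k-1)/2}$ branches and forms a regular pair with the original circuit.

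### B. Equivalence

For each $\theta$, a circuit defines a channel from its inputs to its outputs. It is *deterministic* at $\theta$ if this channel is conjugation by an isometry. Equivalently, when discarded qubits are regarded as measured, all branch operators are multiples of one operator. We use the following precise form of the notions in [1].

**Definition 2 (Equivalence).** Two circuits with the same inputs and outputs are *q-equivalent at $\theta$* if both are deterministic at $\theta$ and define the same channel. Two circuits without inputs, whose outputs are lists of stored bits, are *m-equivalent at $\theta$* if these lists have the same distribution. We omit "at $\theta$" when the property holds for all $\theta\in\mathbb R^m$.

If one circuit is known to be deterministic, as a unitary specification is, then q-equivalence is equality of channels. This is the general equivalence of [1]. Taking $C'=C$ tests determinism.

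**Theorem 1.** *The q-equivalence of two parametrised dQCs is decidable*

*(a) for regular pairs, in deterministic time $O(n^{14})$ and in bounded-error randomised time $\tilde O(n^5)$;*

*(b) for all pairs, in deterministic time $n^{O((t+1)^2)}$.*

## IV. Pauli-Based Equivalence Checking

We represent each circuit by a vector of polynomials, which is never expanded. We then introduce one elementary test and reduce q-equivalence to it. The pair is assumed regular until Sec. IV-E, except in Lemma 2.

### A. Polynomial Representation

Entangle each input with a reference qubit in a Bell pair. Replace each measurement by a CNOT onto a fresh record qubit, and let the records control the conditional gates. For a conditional phase gate, first compute its parity on a fresh qubit. The result is a unitary circuit on $O(n)$ qubits with $O(n)$ gates.

Let $\psi(z)$ be the state that this circuit prepares from $|0\cdots0\rangle$. Let $O$ consist of the reference and output qubits, and $E$ of the rest. Define $\psi'(z)$ on $O',E'$ from $C'$ in the same way.

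**Lemma 2.** *The following are equivalent:*

*(i) $C$ and $C'$ are q-equivalent at $\theta$;*

*(ii) $\psi(z)=U\otimes J$ and $\psi'(z)=U\otimes J'$ for some unit vectors $U,J,J'$;*

*(iii) swapping $O$ and $O'$ fixes $\psi(z)\otimes\psi'(z)$.*

*Proof.* Records are used only as controls, so the reduced states $\rho$ on $O$ and $\rho'$ on $O'$ are the normalised Choi states of the two channels. A Choi state determines its channel, and is pure exactly when the channel is isometric. This proves (i)⇔(ii). The expectation of the swap is $\mathrm{tr}(\rho\rho')$, which is 1 exactly when $\rho=\rho'$ is pure. This proves (ii)⇔(iii). ∎

Number the parameters of $C$ in order of occurrence. Moving the fixed gates to the front gives

$$\psi(z)=G_m\cdots G_1\varphi,\qquad G_j=I+(z_j-1)\Pi_j,\qquad \varphi=\psi(\mathbf 1). \tag{1}$$

Here $\Pi_j$ is the elementary projector of gate $j$, conjugated by the fixed gates that follow it. Put $\psi_j=G_j\cdots G_1\varphi$. This is $\psi$ with all later variables set to 1.

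### B. Moving a Gate

Let $\Psi(z)$ be prepared from $|0^N\rangle$ by a circuit in which each variable occurs once. Let $\Lambda$ be an elementary projector conjugated by a given fixed circuit. Define $move(\Psi,j,\Lambda)$ to be the polynomial identity

$$\Psi=\bigl(I+(z_j-1)\Lambda\bigr)\,\Psi|_{z_j=1}.$$

It says that gate $j$ can be deleted and replaced by a final gate with projector $\Lambda$. Let $\Pi$ be the projector of gate $j$, and let $K(z)$ and $L(z)$ be the parts of the circuit before and after it. The identity is then

$$L(z)\,\Pi\,K(z)|0^N\rangle=\Lambda\,L(z)K(z)|0^N\rangle. \tag{2}$$

**Lemma 3.** *If the circuits involved have size $O(n)$ and all their fixed gates are Clifford, then $move(\Psi,j,\Lambda)$ is decidable in deterministic time $O(n^{13})$.*

*Proof.* **Reduction to Pauli operators.** Both sides of (2) have degree at most 1 in each variable. It therefore suffices to consider points $s$ with entries $\pm1$. There $K(s)$ and $L(s)$ are Clifford unitaries, and (2) becomes

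$$K^\dagger\Pi K|0^N\rangle=(LK)^\dagger\Lambda(LK)|0^N\rangle.$$

Each of $\Pi$ and $\Lambda$ equals $(I-P)(I-Q)/4$ for commuting Hermitian Pauli operators $P,Q$, with $P=Q$ for an uncontrolled gate. Associate with it the triple $(P,Q,-PQ)$. Conjugate the triple of $\Pi$ by $K(s)$ and that of $\Lambda$ by $L(s)K(s)$, as in the last display. This gives a tuple $\tau(s)=(P_1,\dots,P_6)$, and the condition becomes

$$(P_1+P_2+P_3)|0^N\rangle=(P_4+P_5+P_6)|0^N\rangle. \tag{3}$$

**Condition (3) has weighted degree 4.** For $y\in\mathbb F_2^N$ and $\eta\in\mathbb F_2$, define the real-linear functional

$$\ell_{y,\eta}(v)=\sum_x(-1)^{y\cdot x}\bigl(\mathrm{Re}\,v_x+(-1)^\eta\,\mathrm{Im}\,v_x\bigr).$$

By invertibility of the Hadamard transform, these functionals vanish simultaneously only at $v=0$. Also,

$$\ell_{y,\eta}(P_k|0^N\rangle)=(-1)^{f_k},\qquad f_k=b_k+\eta a_k+y\cdot x_k\in\mathcal P_2.$$

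So (3) holds exactly when, for every $(y,\eta)$, the triples $(f_1,f_2,f_3)$ and $(f_4,f_5,f_6)$ contain equally many ones.

The two binary digits of the number of ones in three bits are the elementary symmetric polynomials $e_1,e_2$ modulo 2. Hence (3) is equivalent to the vanishing of all the polynomials

$$p^{(h)}_{y,\eta}=e_h(f_1,f_2,f_3)+e_h(f_4,f_5,f_6)\in\mathcal P_4,\qquad h=1,2. \tag{4}$$

**Representative sets.** Say that $\Omega'\subseteq\Omega$ *represents* a set $\Omega$ of tuples if every member of $\mathcal P_4$ vanishing on $\Omega'$ vanishes on $\Omega$. Evaluate all monomials of weighted degree at most 4 at each tuple, and select a basis among the resulting vectors. This gives a representing subset of size at most $d=O(n^4)$.

Start with the single tuple formed by the two unconjugated triples. Scan the gates other than gate $j$ from last to first. A gate $g$ defines a map $\gamma$, which applies $P\mapsto g^\dagger Pg$ to the triple of $\Lambda$, and also to the triple of $\Pi$ if $g$ lies in $K$.

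- For a fixed gate, replace the current set $\Omega'$ by $\gamma(\Omega')$.
- For a phase gate, take $g=Z$ or $CZ$, and replace $\Omega'$ by a representing subset of $\Omega'\cup\gamma(\Omega')$ of size at most $d$.

By Lemma 1, if $\Omega'$ represents $\Omega$, then $\gamma(\Omega')$ represents $\gamma(\Omega)$. Representation is transitive and is preserved by unions. Since each variable occurs once, induction shows that the final set represents $\{\tau(s)\}_s$.

By (4), condition (3) holds for every $s$ exactly when it holds on this final set. There we check it directly, by comparing two sums of three scaled basis vectors. The cost is dominated by $O(n)$ Gaussian eliminations of cost $O(d^3)$. ∎

### C. Basic Algorithm

The algorithm first assigns each parameter to the output or to the discarded register. It then compares the output factors of the two circuits.

Suppose $\varphi=U_0\otimes J_0$ with unit vectors on $O$ and $E$. Say that $\psi_j$ *splits along* a partition $(A,B)$ of $\{1,\dots,j\}$ if

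$$\psi_j=U(z_A)\otimes J(z_B),\qquad U(\mathbf 1)=U_0,\quad J(\mathbf 1)=J_0,$$

for polynomial vectors $U,J$. Setting $z_B=\mathbf 1$ or $z_A=\mathbf 1$ shows that both factors have unit norm on the torus.

Place a second copy of $\varphi$ on registers $\bar O,\bar E$. Superscripts indicate the registers on which an operator acts. Consider the tests

$$out_j=move(\psi_j\otimes\varphi,\ j,\ \Pi_j^{O\bar E}),\qquad env_j=move(\psi_j\otimes\varphi,\ j,\ \Pi_j^{\bar OE}).$$

**Lemma 4.** *Suppose $\psi_{j-1}=U(z_A)\otimes J(z_B)$ splits along $(A,B)$.*

*(i) If $out_j$ holds, $\psi_j$ splits along $(A\cup\{j\},B)$. If $env_j$ holds, it splits along $(A,B\cup\{j\})$.*

*(ii) If $\psi_j(z)$ is a product vector at every point of the torus, then $out_j$ or $env_j$ holds.*

*Proof.* Let $M=\Pi_j\psi_{j-1}$. We first show that $out_j$ is equivalent to

$$M=u(z_A)\otimes J(z_B)\quad\text{for some polynomial vector }u. \tag{5}$$

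The test says that $\Pi_j^{OE}$ and $\Pi_j^{O\bar E}$ agree on $U\otimes J\otimes U_0\otimes J_0$. If (5) holds, setting $z_B=\mathbf 1$ gives $\Pi_j(U\otimes J_0)=u\otimes J_0$. Both operators then yield $u\otimes J\otimes U_0\otimes J_0$. Conversely, if the operators agree, apply $\langle U_0|\otimes\langle J_0|$ on $\bar O\bar E$. This gives (5) with $u=(I\otimes\langle J_0|)\Pi_j(U\otimes J_0)$.

Under (5), we have $\psi_j=(U+(z_j-1)u)\otimes J$. The argument for $env_j$ is symmetric, which proves (i).

For (ii), fix $z_1,\dots,z_{j-1}$ on the torus and write

$$M=\alpha\,U\otimes J+c\otimes J+U\otimes c'+W,$$

where $c\perp U$, $c'\perp J$ and $W\in U^\perp\otimes J^\perp$. With $\delta=z_j-1$, the vector $\psi_j=U\otimes J+\delta M$ has rank one as a matrix. Its $2\times2$ minors through the entry $U\otimes J$ give

$$(1+\delta\alpha)\,\delta W-\delta^2\,c\otimes c'=0$$

for infinitely many $\delta$. Thus $W=0$, and $c=0$ or $c'=0$. At each point of the torus, therefore, one of the vectors

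$$\bigl(I\otimes(I-|J\rangle\langle J|)\bigr)M,\qquad \bigl((I-|U\rangle\langle U|)\otimes I\bigr)M$$

is zero. Their entries are Laurent polynomials, which have no zero divisors, so one of the two vectors is identically zero. By symmetry, assume it is the first. Then $M=u(z_A,z_B)\otimes J(z_B)$ with $u$ continuous.

It remains to remove the dependence of $u$ on $z_B$. Fix $z_A$ and a basis vector $e$ of $O$. The linear map

$$v\mapsto(\langle e|\otimes I)\,\Pi_j\,(U(z_A)\otimes v)$$

does not depend on $z_B$. It has $J(z_B)$ as an eigenvector, with eigenvalue $\langle e|u(z_A,z_B)\rangle$. This eigenvalue is continuous on a connected torus and takes finitely many values, so it is constant in $z_B$. Hence $u=u(z_A,\mathbf 1)=(I\otimes\langle J_0|)\Pi_j(U\otimes J_0)$, which proves (5). ∎

**Algorithm 1:** $q\_eq(C,C')$

1. Put $\Phi=\psi(\mathbf 1)\otimes\psi'(\mathbf 1)$. If swapping $O$ and $O'$ does not fix $\Phi$, return **false**.
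2. Compute $A=split(\psi)$ and $A'=split(\psi')$. If either call fails, or $A\ne A'$ as sets of parameters, return **false**.
3. List $A$ as $j_1,\dots,j_k$ in the order of $C$. Let $Y'_h$ be $\psi(\mathbf 1)\otimes\psi'(z)$ with every variable except $z_{j_1},\dots,z_{j_h}$ set to 1.
4. Return **true** if and only if $move(Y'_h,\ j_h,\ \Pi_{j_h}^{O'E})$ holds for $h=1,\dots,k$.

*Subroutine $split$.* Start with $A=\emptyset$ and visit the parameters $j$ of the circuit in their order of occurrence. If $env_j$ holds, continue. Otherwise, if $out_j$ holds, add $j$ to $A$. If neither holds, fail. At the end, return $A$.

**Lemma 5.** *Algorithm 1 returns true exactly when $C$ and $C'$ are q-equivalent.*

*Proof.* By Lemma 2, Step 1 rejects only inequivalent pairs. After it we may write $\psi(\mathbf 1)=U_0\otimes J_0$ and $\psi'(\mathbf 1)=U_0\otimes J_0'$.

If $C$ is deterministic for all $\theta$, every $\psi_j$ is a product on the torus, since it is a specialisation of $\psi$. By Lemma 4, $split$ then cannot fail. The same applies to $C'$. If both calls succeed, we have

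$$\psi=U(z_A)\otimes J(z_B),\qquad \psi'=U'(z_{A'})\otimes J'(z_{B'}),\qquad U(\mathbf 1)=U'(\mathbf 1)=U_0.$$

For $j\in A$, the test $env_j$ failed. So $\Pi_j\psi_{j-1}$ is neither $0$ nor $\psi_{j-1}$, as either case would pass that test. The later gates are unitary on the torus, so the coefficients of $z_j^0$ and $z_j^1$ in $\psi$ are both nonzero. Consequently, the set of exponents of $z_j$ in $U$ is $\{0,1\}$ for $j\in A$ and $\{0\}$ otherwise. The same holds for $U'$ and $A'$.

By Lemma 2, the circuits are q-equivalent exactly when $U=\lambda U'$ on the torus with $|\lambda|=1$. In that case $\lambda=\langle U'|U\rangle$ is a Laurent polynomial with $\lambda\bar\lambda=1$, and hence a multiple of a monomial. Comparing the sets of exponents shows that $\lambda$ is constant and $A=A'$. Evaluation at $\mathbf 1$ gives $\lambda=1$. So q-equivalence is equivalent to $A=A'$ and $U=U'$.

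Finally, put $Y_h=G_{j_h}^{O'E}\cdots G_{j_1}^{O'E}\Phi$. The restriction of $\Phi$ to $O'E$ is $U_0\otimes J_0=\varphi$. Thus, on $O,E,O',E'$,

$$Y_k=U_0\otimes J_0\otimes U(z_A)\otimes J_0',\qquad Y_k'=U_0\otimes J_0\otimes U'(z_A)\otimes J_0'.$$

The $h$-th test of Step 4 says that $Y'_h=G_{j_h}^{O'E}Y'_{h-1}$, and $Y_0'=Y_0=\Phi$. All tests therefore pass exactly when $Y'_h=Y_h$ for every $h$. These identities are specialisations of $Y'_k=Y_k$, which says that $U=U'$. ∎

Step 1 compares two stabilizer states and takes time $O(n^3)$ [17]. Equality up to phase suffices there, because the expectation of the swap is nonnegative. The remaining steps make $O(n)$ calls to $move$. Lemmas 3 and 5 therefore give the deterministic bound of Theorem 1(a).

### D. Optimisation

Randomisation removes the Gaussian eliminations.

**Lemma 6.** *Under the assumptions of Lemma 3, $move$ has a test running in time $\tilde O(n^4)$ that always accepts a true identity and rejects a false one with probability at least $1/8$.*

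*Proof.* Choose $(y,\eta)$ uniformly. Suppose $\tau(s)$ violates (3) for some $s$. Then one of the two expressions (4) at $\tau(s)$ is a nonzero function of $(y,\eta)$ of degree at most 2. By the minimum distance of Reed–Muller codes, it is nonzero with probability at least $1/4$.

For each of the two chosen polynomials $p$, view $s\mapsto p(\tau(s))$ as a Boolean function, with the bit 1 encoding the value $-1$. We evaluate its multilinear extension at a random point $\xi$ over a field of characteristic 2 with $\Theta(n)$ elements, and at least twice as many elements as there are variables. If the function is nonzero, the value is nonzero with probability at least $1/2$, by the Schwartz–Zippel lemma. We reject if either value is nonzero.

To evaluate the extension, start from $q=p$ and scan the gates other than gate $j$ from first to last, with the maps $\gamma$ of Lemma 3. Update

$$q\leftarrow q\circ\gamma\ \ \text{(fixed gate)},\qquad q\leftarrow q+\xi_i\,(q+q\circ\gamma)\ \ \text{(phase gate }i).$$

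At the end, evaluate $q$ at the unconjugated tuple. Expanding the updates gives the sum of $p(\tau(s))$ over all $s$ with the multilinear interpolation weights, as required.

By Lemma 1, $q$ keeps weighted degree at most 4. Store its $O(n^4)$ coefficients in an array, reducing squares of Boolean coordinates. Each $\gamma$ changes $O(1)$ coordinates into expressions with $O(1)$ terms, and only $O(n^3)$ monomials contain one of those coordinates. Each of the $O(n)$ updates therefore costs $O(n^3)$ field operations. ∎

Repeating each test $O(\log n)$ times makes all $O(n)$ answers correct with high probability. This completes the proof of Theorem 1(a).

### E. Irregular Gates

*Proof of Theorem 1(b).* By Lemma 2, q-equivalence is the identity $(\mathrm{SWAP}_{OO'}-I)(\psi\otimes\psi')=0$. Its degree in each repeated variable is at most $t$. It therefore suffices to substitute all $\kappa$-th roots of unity for those variables, where $\kappa=8(t+1)$. This gives at most $\kappa^t$ instances without repeated parameters. Each has at most $t$ fixed non-Clifford gates, all of the form $I+(\zeta-1)\Pi$ with $\zeta^\kappa=1$. We compute exactly in the $\kappa$-th cyclotomic field.

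Equation (1) and Lemmas 4 and 5 use only that the fixed gates are unitary. It remains to implement Step 1 and $move$. Every elementary projector, and every fixed non-Clifford gate, is a linear combination of products of at most two single-qubit $Z$ operators.

For Step 1, expand $\langle\Phi|\mathrm{SWAP}_{OO'}|\Phi\rangle$ into $2^{O(t)}$ inner products of stabilizer states. Each can be computed exactly, including its phase, in polynomial time [18].

For $move$, it again suffices to consider points $s$ with entries $\pm1$. Expand $\Pi$, $\Lambda$ and the non-Clifford gates in (2). The projector $\Lambda$ becomes a linear combination of ordered products of $O(t+1)$ fixed Pauli operators at the end of the circuit. Moving all Clifford gates to the left and cancelling them turns (2) into

$$\sum_{S\subseteq\{1,\dots,r\}}c_S\prod_{k\in S}P_k(s)\,|0^N\rangle=0. \tag{6}$$

Here $r=O(t+1)$, the coefficients $c_S$ do not depend on $s$, and products are taken in decreasing order of $k$. Each $P_k(s)$ is a fixed Pauli operator conjugated by the Clifford gates that precede its position.

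The Hadamard transform of the left side of (6) at $y$ is

$$\sum_S c_S\prod_{k\in S}i^{a_k}(-1)^{b_k+y\cdot x_k}\prod_{k,l\in S,\ k>l}(-1)^{w_k\cdot x_l}.$$

Whether this vanishes is a Boolean function of the $O(r^2)$ bits $a_k$, $b_k+y\cdot x_k$ and $w_k\cdot x_l$. Each of these bits lies in $\mathcal P_2$. So (6) defines the common zero set of a family in $\mathcal P_D$, with $D=O(r^2)$.

Now run the representative-set procedure of Lemma 3 on $r$-tuples with this $D$. Each Clifford gate conjugates the entries whose positions come after it. The sets have size $n^{O(r^2)}$, and (6) can be checked on one tuple in time $2^{O(r)}\mathrm{poly}(n)$. This gives the stated bound. ∎

## V. Consequences and Hardness Results

### A. Numerical Angles and Black-Box Gates

A positive answer of Algorithm 1 is valid at every choice of angles, including those of the QFT. A negative answer is valid at almost every choice.

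**Corollary 1.** *If a regular pair is not q-equivalent, then it fails to be q-equivalent at almost every $\theta$. In particular, it fails at every $\theta$ with algebraic entries such that $k\cdot\theta\neq0$ for all nonzero $k\in\{-2,\dots,2\}^m$.*

*Proof.* Some entry of $(\mathrm{SWAP}_{OO'}-I)(\psi\otimes\psi')$ is a nonzero polynomial with algebraic coefficients and degree at most 2 in each variable. Its zeros on the torus have measure zero.

Under the second hypothesis, the numbers $i\,k\cdot\theta$ for $k\in\{0,1,2\}^m$ are distinct and algebraic. The Lindemann–Weierstrass theorem states that exponentials of distinct algebraic numbers are linearly independent over the algebraic numbers [19]. Hence the polynomial does not vanish at $\theta$. ∎

**Corollary 2.** *Fix $k$. Allow the circuits of a regular pair to call unspecified unitaries on at most $k$ qubits, each at most once per circuit. A call may be controlled by a qubit or by a parity. Then q-equivalence for all choices of these unitaries is decidable in deterministic polynomial time.*

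*Proof.* Consider a unitary on $k'\le k$ qubits. The projectors $I$ and $(I-P)/2$, for non-identity Pauli strings $P$, form a basis $\{\Lambda_h\}$ of the Hermitian matrices. So the products $\prod_h e^{i\theta_h\Lambda_h}$ cover a neighbourhood of the identity in $U(2^{k'})$. This group is compact and connected, so a fixed number of such products, with independent angles, covers all of it.

Each factor is a Clifford conjugate of $R(\theta_h)$, applied to an ancilla in $|1\rangle$ when $\Lambda_h=I$. Controlling the factor only requires controlling this phase gate. Substitute the same expression into both circuits, with fresh parameters for each unitary. The resulting pair is regular, and Theorem 1(a) applies. ∎

### B. Hardness

The restrictions that define regular pairs cannot be dropped unless P = NP.

**Theorem 2.** *The following problems are coNP-hard for circuits without $T$ gates.*

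1. *q-equivalence to the one-qubit identity, when each parameter occurs once but a phase gate may be controlled by the conjunction of two bits.*
2. *q-equivalence to the one-qubit identity, for circuits of Definition 1 in which each parameter occurs at most twice.*
3. *m-equivalence of regular pairs, even when every qubit is measured and every outcome is output.*

*Proof.* We reduce from unsatisfiability of a 3-CNF formula with $k$ clauses. Each circuit first draws a uniform assignment $v$ by measuring qubits in the state $|+\rangle$. Every literal is then a permitted parity. Below, an exponent on a gate denotes classical control.

For items 1 and 2, use respectively the one-qubit gadgets

$$W(\beta,l)=H\,R(\theta)^{\beta l}H,$$

$$W(\beta,l)=\bigl(HR(\theta)^\beta H\bigr)\,R(\theta')^l\,\bigl(HXR(\theta)^\beta XH\bigr)\bigl(XR(\theta')^lX\bigr).$$

Since $XR(\theta)X\propto R(-\theta)$, the second gadget is a group commutator up to phase. Each gadget is proportional to $I$ unless $\beta=l=1$. When $\beta=l=1$, zero angles give $I$. The choice $\theta=\pi$ in the first gadget, or $(\theta,\theta')=(\pi/2,\pi)$ in the second, gives a multiple of $X$.

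Let $\beta_0=1$. For clause $i$, take a fresh qubit and apply $W(\beta_{i-1},l)$, with fresh parameters, for each literal $l$ of the clause. Measure the qubit to obtain $\beta_i$. Finally, apply $X^{\beta_k}$ to the input qubit and output it. The channel is the identity exactly when $\Pr[\beta_k=1]=0$.

The event $\beta_k=1$ requires $v$ to satisfy every clause, so it never occurs for an unsatisfiable formula. If some $v$ satisfies the formula, choose one true literal per clause and set its gadget to $X$, with all other angles zero. Then $\beta_k=1$ whenever this $v$ is drawn. This proves items 1 and 2.

For item 3, give each clause a fresh qubit. For each literal $l$ of the clause, apply $SHR(\theta)^lHS^\dagger$ to that qubit with a fresh parameter. This is a conditional rotation about the $Y$ axis. Given $v$, let $\chi$ be the resulting product state of the clause qubits.

Prepare an ancilla in $|+\rangle$, apply a CNOT from it to every clause qubit, and apply $H$ to it. The circuit $C$ now measures all qubits, while $C'$ first applies $X$ to the ancilla. Given $v$, the probability in $C$ of ancilla outcome $\beta$ and clause outcomes $c$ is

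$$\tfrac14\bigl|\chi(c)+(-1)^\beta\chi(\bar c)\bigr|^2,$$

where $\bar c$ is the bitwise complement of $c$. In $C'$ the two values of $\beta$ are exchanged.

If $v$ falsifies a clause, that clause's qubit is $|0\rangle$. Then $\chi(c)\chi(\bar c)=0$ for every $c$, and the probability does not depend on $\beta$. Unsatisfiable formulas thus give m-equivalent circuits. If $v$ satisfies the formula, give one true literal per clause the angle $\pi/2$ and all others the angle 0. Then $\chi\propto|+\rangle^{\otimes k}$, so given this $v$ we have $\beta=0$ in $C$ and $\beta=1$ in $C'$. ∎

Table I places these results beside the closest earlier one.

**Table I. Equivalence of dQCs with symbolic angles**

| Non-Clifford gates | Uses of each angle | Comparison | Complexity |
|---|---|---|---|
| Single-qubit rotations | 1 | Outcome by outcome | P [9] |
| Controlled phase gates | 1 | q-equivalence | **P** (Theorem 1) |
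| Controlled phase gates | 1 | m-equivalence | coNP-hard (Theorem 2) |
| Controlled phase gates | 2 | q-equivalence | coNP-hard (Theorem 2) |
| Doubly controlled phase gates | 1 | q-equivalence | coNP-hard (Theorem 2) |

## VI. Conclusion

We have shown that q-equivalence of dynamic quantum circuits is decidable in polynomial time in the presence of arbitrarily many controlled phase gates with independent angles. The algorithm reduces the problem to linearly many gate-moving tests, each governed by polynomials of weighted degree four. It also handles controlled black-box gates and any fixed number of irregular gates. A second control, a second use of each angle, or passing to m-equivalence makes the problem coNP-hard.

The results are theoretical, and the algorithms have not been implemented. They do not detect equivalences that hold only at special angles unless the gates concerned are entered as Clifford+$T$ gates. Unlike [9], they do not compare circuits whose output depends on the outcomes. Two questions remain open: whether the deterministic running time can be brought close to the randomised one, and whether polynomial time is still possible for channels of bounded Kraus rank greater than one.

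## References

[1] X. Hong, Y. Feng, S. Li, and M. Ying, "Equivalence checking of dynamic quantum circuits," arXiv:2106.01658, 2021.

[2] A. D. Córcoles et al., "Exploiting dynamic quantum circuits in a quantum algorithm with superconducting qubits," *Phys. Rev. Lett.*, vol. 127, 100501, 2021.

[3] L. Burgholzer and R. Wille, "Handling non-unitaries in quantum circuit equivalence checking," in *Proc. DAC*, 2022.

[4] J. Ricciardi, S. Bardin, C. Chareton, and B. Valiron, "Quantum circuit equivalence checking: A tractable bridge from unitary to hybrid circuits," arXiv preprint, 2025.

[5] V. Kliuchnikov, M. Beverland, and A. Paetznick, "Stabilizer circuit verification," arXiv:2309.08676, 2023.

[6] N. J. Ross and S. Wesley, "Cutoff theorems for the equivalence of parameterized quantum circuits," arXiv:2506.20985, 2025.

[7] J. van de Wetering, R. Yeung, T. Laakkonen, and A. Kissinger, "Optimal compilation of parametrised quantum circuits," *Quantum*, 2025; arXiv:2401.12877.

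[8] D. Sakamoto, S. Naito, Y. Mori, and K. Mitarai, "Efficient equivalence checking of Clifford-U circuits with shared single-qubit unitaries," arXiv:2603.12697, 2026.

[9] V. Kliuchnikov, A. Paetznick, and M. P. da Silva, "Phased outcome-complete simulation," arXiv:2603.24717, 2026.

[10] W.-G. Tzeng, "A polynomial-time algorithm for the equivalence of probabilistic automata," *SIAM J. Comput.*, vol. 21, 1992.

[11] R. Raz and A. Shpilka, "Deterministic polynomial identity testing in non-commutative models," *Comput. Complexity*, vol. 14, 2005.

[12] M. Müller-Olm and H. Seidl, "A note on Karr's algorithm," in *Proc. ICALP*, 2004.

[13] M. Blum, A. K. Chandra, and M. N. Wegman, "Equivalence of free Boolean graphs can be decided probabilistically in polynomial time," *Inf. Process. Lett.*, vol. 10, 1980.

[14] R. Gurjar, A. Korwar, N. Saxena, and T. Thierauf, "Deterministic identity testing for sum of read-once oblivious arithmetic branching programs," in *Proc. CCC*, 2015.

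[15] M. A. Nielsen and I. L. Chuang, *Quantum Computation and Quantum Information*. Cambridge Univ. Press, 2000.

[16] J. Eisert, K. Jacobs, P. Papadopoulos, and M. B. Plenio, "Optimal local implementation of nonlocal quantum gates," *Phys. Rev. A*, vol. 62, 052317, 2000.

[17] S. Aaronson and D. Gottesman, "Improved simulation of stabilizer circuits," *Phys. Rev. A*, vol. 70, 052328, 2004.

[18] S. Bravyi and D. Gosset, "Improved classical simulation of quantum circuits dominated by Clifford gates," *Phys. Rev. Lett.*, vol. 116, 250501, 2016.

[19] A. Baker, *Transcendental Number Theory*. Cambridge Univ. Press, 1975, Theorem 1.4.
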